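\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Eigenvalue counts of Erd\H{o}s--R\'enyi graphs with fixed mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the adjacency matrix of the random graph $G(n,c/n)$ for an arbitrary fixed $c>0$. We prove that the number of eigenvalues below $E$, centered and divided by $\sqrt n$, converges to a non-degenerate Gaussian law at every energy $E$ which is not an atom of the limiting spectral measure. Nothing is assumed about localization or delocalization near $E$. The result extends to linear statistics of all functions of bounded variation that are continuous at the atoms. The proof combines a martingale decomposition along the rows of the matrix with the observation that small pendant trees act, on average, as absorbing boundary conditions.
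\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the fluctuations as $n\to\infty$ of the eigenvalue counting function
\begin{equation}
N_n(E):=\#\{j:\lambda_j\le E\},
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are the adjacency eigenvalues of an Erd\H{o}s--R\'enyi graph whose mean degree $c$ does not grow with $n$. Its fluctuations are given by the choice $f=\mathbf 1_{(-\infty,E]}$ in the normalized linear statistic
\begin{equation}\label{linstat}
X_n(f):=\frac1{\sqrt n}\Big(\sum_{j=1}^n f(\lambda_j)-\E\sum_{j=1}^n f(\lambda_j)\Big).
\end{equation}

At first order, the empirical spectral measure converges to a deterministic limit $\mu_c$ \cite{KSV04,BL10}. This measure is highly irregular. Its atoms are dense in $\R$ \cite{Sal15}, it has a continuous part exactly when $c>1$ \cite{BSV17}, and it has an absolutely continuous part when $c$ is large \cite{AB23}. At second order, central limit theorems (CLTs) for \eqref{linstat} have been established for smooth test functions \cite{ST10,BGM14}. These do not reach the counting function. The standard variance bound involves the total variation of the test function, and an indicator cannot be approximated by smooth functions in that norm. We first fix the model and the class of test functions.

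\begin{definition}\label{def:model}
Let $c>0$ and $n>c$. We write $A$ for the symmetric $n\times n$ matrix with zero diagonal whose entries $A_{xy}$, $x<y$, are independent Bernoulli variables with mean $c/n$. We write $\Al$ for the countable set of \emph{totally real algebraic integers}, that is, roots of monic integer polynomials having only real roots. The class $\mathcal B$ consists of all $f:\R\to\R$ of bounded variation which are continuous at each point of $\Al$.
\end{definition}

Every eigenvalue of a finite graph lies in $\Al$. Conversely, Salez \cite{Sal15} showed that every element of $\Al$ is an eigenvalue of a finite tree, and $\Al$ is exactly the set of atoms of $\mu_c$. Thus $\mathcal B$ consists of the functions of bounded variation that are continuous $\mu_c$-almost everywhere.

\begin{theorem}\label{th:main}
Fix $c>0$ and $f_1,\dots,f_M\in\mathcal B$. Then the limits $\Sigma_{pq}=\lim_{n}\E X_n(f_p)X_n(f_q)$ exist, and $(X_n(f_1),\dots,X_n(f_M))$ converges in distribution to the centered Gaussian vector with covariance $\Sigma$. In particular, for every $E\in\R\setminus\Al$,
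\begin{equation}\label{clt}
\frac{N_n(E)-\E N_n(E)}{\sqrt n}\overset{d}{\Longrightarrow}\mathcal N\big(0,\sigma^2(c,E)\big).
\end{equation}
Moreover $\sigma^2(c,E)>0$.
\end{theorem}

To our knowledge, \eqref{clt} was not known for any $c>1$ and any $E$. For $c<1$ the components are small, and the question is one of counting trees. Gaussian fluctuations of the counting function were proved by Gustavsson \cite{Gus05} for the GUE, and by He \cite{He20} for Erd\H{o}s--R\'enyi graphs whose mean degree grows as a power of $n$. At fixed mean degree, the one discontinuous statistic for which we know of a CLT is the rank, treated by Glasgow, Kwan, Sah and Sawhney \cite{GKSS} through the leaf-removal algorithm, which is specific to the eigenvalue zero. The published CLTs for related sparse operators, such as spatial random graphs \cite{HNO26,HNOS26} and the multidimensional Anderson model \cite{Dol23}, also require differentiability of the test function.

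Some comments on Theorem \ref{th:main} are in order. It applies at every non-atomic energy, so it includes any mobility edges that may exist, and it needs no Diophantine condition on $E$. It makes no claim about test functions that jump at an atom, and it gives no rate of convergence. The covariance is obtained as a limit of the covariances in the following result, which is the closest predecessor of ours and which we use as an input.

\begin{theorem}[Shcherbina and Tirozzi \cite{ST10}]\label{th:ST}
Fix $c>0$, and let $f\in C^2(\R)$ be real with $f$, $f'$ and $f''$ bounded. Then $X_n(f)$ converges in distribution to a centered, possibly degenerate, Gaussian variable.
\end{theorem}

The result in \cite{ST10} also allows exponential growth at infinity, which we shall not need.

\subsection{The resolvent at a real energy}
Let $G(z)=(A-z)^{-1}$. For $E\notin\Al$ this is defined at $z=E$ for every realization of the graph. The natural regularization of $N_n(E)$ is
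\begin{equation}
N_n^\eta(E):=\sum_{j=1}^n\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_j}{\eta}\Big),\qquad \eta>0,
\end{equation}
which is $-\pi^{-1}\im\log\det(A-E-i\eta)$. Theorem \ref{th:main} will follow from Theorem \ref{th:ST} and the next statement.

\begin{theorem}\label{th:var}
For every $c>0$ and $E\notin\Al$,
\begin{equation}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1n\Var\big(N_n(E)-N_n^\eta(E)\big)=0 .
\end{equation}
\end{theorem}

The proof rests on a comparison between $G_{xx}(E)$ and $G_{xx}(E+i\eta)$. One cannot expect these to be close. The first is real, while the second keeps an imaginary part of order one in the extended phase. They become comparable only when we apply a harmonic function and average over part of the graph. Let
\[
\chi(g):=\frac{1+ig}{1-ig}.
\]
This map sends the closed upper half-plane into the closed unit disc and is $2$-Lipschitz there. Call a real function on the closed unit disc \emph{admissible} if it is Lipschitz, and harmonic in the interior. Let $\E_k$ denote conditional expectation given the subgraph induced on $\{1,\dots,k\}$.

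\begin{theorem}\label{th:stab}
Fix $c>0$, $E\notin\Al$, $0<\delta<1/2$ and an admissible function $F$. Put $n_0=\lfloor(1-\delta)n\rfloor$. Then
\begin{equation}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\E\Big|\E_{n_0}\big[F(\chi(G_{11}(E)))-F(\chi(G_{11}(E+i\eta)))\big]\Big|=0 .
\end{equation}
\end{theorem}

In words, even when almost all of the graph has been revealed, $G_{11}(E)$ is conditionally distributed as a mixture of Cauchy laws with parameter $G_{11}(E+i\eta)$. Aizenman and Warzel \cite{AW15} explained why the Cauchy law appears when one averages over the energy. Here the energy is fixed and all the randomness is discrete.

\subsection{Strategy of the proof}
We use the scheme that Lodhia and Simm \cite{LS15}, following Bai and Silverstein \cite{BS10}, applied to mesoscopic statistics of Wigner matrices. One decomposes a spectral statistic into martingale differences by revealing one row at a time, and expresses each difference through a Schur complement. A CLT for regularized statistics is then carried towards the real axis by means of variance estimates. In \cite{LS15} the control near the axis comes from the local semicircle law. In our setting the differences involve only a conditional expectation of $\arg G_{kk}$, and Theorem \ref{th:stab} takes the place of the local law.

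To prove Theorem \ref{th:stab} we look at small trees, made of unrevealed vertices, which hang from the graph by a single edge. Such a tree acts as a real potential at its point of attachment. We construct families of trees for which this potential is very nearly Cauchy distributed. As in the Lloyd model \cite{Llo69} and the Poisson kernel of scattering theory \cite{MPS85}, an exactly Cauchy potential can be replaced by the absorbing potential $-i$. We make the replacements one at a time. Contractivity of a scattering matrix and exchangeability of the attachment points show that the $j$-th replacement costs $1/j$ times a power of the accuracy of the family. A similar gain from exchangeability underlies the pinning arguments for the rank of sparse matrices \cite{CEGHR}. Since the harmonic series diverges, we start with rare and very accurate trees and pass gradually to more common ones. Once a positive density of absorbers is present, the energy can be moved off the axis.

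The function $\arg g$ is discontinuous at $0$ and $\infty$, so it remains to show that the Green function avoids these two points. We do this on the limiting tree, by a mass transport argument modelled on the analysis of spectral atoms in \cite{Sal20}.

Section \ref{se:stab} contains the proof of Theorem \ref{th:stab}. In Section \ref{se:lin} we prove the tightness of the Green function and deduce Theorems \ref{th:var} and \ref{th:main}. Two deterministic lemmas are proved in the appendices.

\section{Stability of the resolvent at a real energy}\label{se:stab}

Throughout this section $c$, $E$, $\delta$ and $F$ are as in Theorem \ref{th:stab}, and constants $C$ may depend on these four objects only. We write $e_y$ for the standard basis vectors, $P_y=e_ye_y^T$, $\im M=(M-M^*)/2i$, and $\norm{\cdot}_1$ for the trace norm.

\subsection{Scattering matrices and some preliminaries}
Let $M$ be an invertible complex symmetric matrix with $\im M\le0$. Let $y_0,\dots,y_j$ be indices, not necessarily distinct, and let $W$ be the matrix with columns $e_{y_0},\dots,e_{y_j}$. Then $K=W^TM^{-1}W$ satisfies $\im K\ge0$. Hence $\norm{(I-iK)^{-1}}\le1$, and
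\begin{equation}\label{Sdef}
S:=(I+iK)(I-iK)^{-1}=2(I-iK)^{-1}-I
\end{equation}
is a symmetric contraction. We call it the \emph{scattering matrix} of $M$ at $y_0,\dots,y_j$. By the Woodbury identity $M-iWW^T$ is invertible, and
\begin{equation}\label{Sres}
S=I+2i\,W^T(M-iWW^T)^{-1}W .
\end{equation}
The rank one perturbation formula, applied at $y_0$, gives
\begin{equation}\label{S00}
S_{00}=\chi\Big(\Big(M-i\sum_{a=1}^jP_{y_a}\Big)^{-1}_{y_0y_0}\Big).
\end{equation}

Now let $j\ge1$, and suppose that $\im v\le0$ and that $M+vP_{y_j}$ is invertible. The latter is automatic if $\im v<0$. Apply the same formula to the perturbation $(v+i)P_{y_j}$ in \eqref{Sres}. It shows that the $(0,0)$ entry of the scattering matrix of $M+vP_{y_j}$ at $y_0,\dots,y_{j-1}$ equals
\begin{equation}\label{Phi}
\Phi(u):=S_{00}+\frac{S_{0j}^2\,u}{1-S_{jj}u},\qquad u=\frac{v+i}{v-i}.
\end{equation}
In particular $|\Phi|\le1$ on the unit disc. If $|S_{jj}|=1$, then $S_{0j}=0$ and $\Phi$ is constant. Set
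\[
w_a:=\frac{|S_{aj}|^2}{1-|S_{jj}|^2},\qquad 0\le a<j,
\]
with $w_a=0$ when $|S_{jj}|=1$. Since $S$ is a contraction,
\begin{equation}\label{sumw}
\sum_{a<j}w_a\le1 .
\end{equation}

\begin{lemma}[One replacement]\label{le:one}
Let $u$ be uniform on the unit circle, and let $u'$ be a random point of the closed disc with $|u-u'|\le\epsilon$ almost surely. Then, for fixed $S$,
\[
|\E F(\Phi(u'))-F(S_{00})|\le C\sqrt\epsilon\,w_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $r:=S_{jj}$ satisfies $|r|<1$. Then $F\circ\Phi$ is harmonic in the disc and continuous on its closure, so $\E F(\Phi(u))=F(\Phi(0))=F(S_{00})$. Let $m(u)=(u-\bar r)/(1-ru)$, an automorphism of the disc. We have
\[
|\Phi(u)-\Phi(u')|=w_0\,\frac{(1-|r|^2)|u-u'|}{|1-ru|\,|1-ru'|}=w_0\,|m(u)-m(u')| .
\]
The last factor is at most $2$. It is also at most $2\epsilon/|1-ru|$, because $|1-ru'|\ge1-|r|$. It is therefore at most $2\sqrt\epsilon\,|1-ru|^{-1/2}$. Finally, $\E|1-ru|^{-1/2}$ is bounded uniformly in $r$, and $F$ is Lipschitz.
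\end{proof}

\subsection{Pendant trees}
For a finite rooted tree $T$ with adjacency matrix $A_T$, let $g_T(z)$ be the diagonal entry of $(A_T-z)^{-1}$ at the root. Suppose that $T$ is joined to a vertex $y$ by one edge at its root. Eliminating $T$ by Schur's formula produces the potential $v=-g_T(z)$ at $y$. The corresponding value of $u$ in \eqref{Phi} is
\begin{equation}\label{uT}
u_T(z):=\frac{g_T(z)-i}{g_T(z)+i}.
\end{equation}
The following lemma is proved in Appendix \ref{app:trees}.

\begin{lemma}\label{le:trees}
There are an integer $C_1\ge1$ and constants $C,\eta_0>0$, depending only on $E$, with the following property. For each $\ell\ge1$ there are pairwise non-isomorphic rooted trees $T_{\ell,a}$, $1\le a\le2^\ell$, each with exactly $s_\ell:=C_1\ell$ vertices, such that
\[
\big|u_{T_{\ell,a}}(E+i\eta)-e^{2\pi ia/2^\ell}\big|\le2^{-\ell}+C\eta,\qquad 0\le\eta\le\eta_0 .
\]
\end{lemma}

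Fix a labelling of each $T_{\ell,a}$ by $\{1,\dots,s_\ell\}$ in which the root has label $1$. Put $V=\{1,\dots,n_0\}$ and $B=\{n_0+1,\dots,n\}$. Fix a large integer $\ell_0$, and let $\ell_n=\lfloor(\log n)^{1/3}\rfloor$.

\begin{definition}
For $\ell_0\le\ell\le\ell_n$, a \emph{pendant of level $\ell$} is a connected component of the graph induced on $B$ with the following two properties.
\begin{enumerate}
\item It is joined to $V$ by exactly one edge. The endpoint of this edge in $B$ is the \emph{root}, and the endpoint in $V$ is the \emph{anchor}.
\item When the root is relabelled $1$ and its other vertices are relabelled $2,3,\dots$ in increasing order, it becomes one of the labelled trees $T_{\ell,a}$. This tree is its \emph{shape}.
\end{enumerate}
\end{definition}

Let $A'$ be the adjacency matrix of the graph obtained by deleting all pendants. Let $\mathcal H_0$ be the $\sigma$-algebra generated by this graph and by the vertex sets and roots of the pendants. The graphs compatible with a given value of these data are obtained by choosing an anchor and a shape freely for each pendant. They all have the same number of edges, and hence the same probability. This proves the following fact.

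\begin{lemma}\label{le:indep}
Given $\mathcal H_0$, all anchors and shapes are independent. Each anchor is uniform on $V$, and the shape of a pendant of level $\ell$ is uniform on $\{T_{\ell,a}\}_{a\le 2^\ell}$.
\end{lemma}

Let $K_\ell$ be the number of pendants of level $\ell$, and define the $\mathcal H_0$-measurable event
\[
\Omega:=\{K_\ell\ge ne^{-\ell^2}\text{ for all }\ell_0\le\ell\le\ell_n\}\cap\{A'\text{ has at most }cn\text{ edges}\}.
\]

\begin{lemma}\label{le:count}
If $\ell_0$ is large enough, then $\E K_\ell\le n4^{-\ell}$ for all $\ell_0\le\ell\le\ell_n$, and $\Prob(\Omega)\to1$.
\end{lemma}

\begin{proof}
With $s=s_\ell$ and $p=c/n$, we have
\[
\E K_\ell=\binom{|B|}{s}\,s\,2^\ell\,n_0\,p^s(1-p)^{t}\qquad\text{for some }0\le t\le sn .
\]
For large $n$ it follows that
\[
\frac n4\Big(\frac{\delta ce^{-2c}}{s}\Big)^s\le\E K_\ell\le\frac{n\,s\,2^\ell c^s}{s!}.
\]
Since $s=C_1\ell$, this gives $2ne^{-\ell^2}\le\E K_\ell\le n4^{-\ell}$ for $\ell\ge\ell_0$, once $\ell_0$ is large. Adding or deleting one edge changes $K_\ell$ by at most $2$, so $\Var K_\ell\le2cn$ by the Efron--Stein inequality. For $\ell\le\ell_n$ and large $n$ we have $ne^{-\ell^2}\ge n^{3/4}$. Chebyshev's inequality and a union bound over the levels now show that the first event defining $\Omega$ has probability $1-o(1)$. So does the second, since the total number of edges is binomial with mean less than $cn/2$.
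\end{proof}

\subsection{Replacing pendants by absorbers}
Enumerate the pendants as $1,\dots,m$ in an $\mathcal H_0$-measurable way, \emph{in order of decreasing level}. Write $y_j$ and $T_j$ for their anchors and shapes, and $m_\ell$ for the number of pendants of level at least $\ell$. Let $y_0$ be a further vertex, uniform on $V$ and independent of the graph. Put
\[
\mathcal H:=\sigma(\mathcal H_0,y_0,\dots,y_m),\qquad [Y]:=\E\big[\,|\E[Y\,|\,\mathcal H]|\,\big|\,\mathcal H_0\big].
\]
The quantity $[Y]$ satisfies the triangle inequality, and $[Y]\le\E[\,|Y|\,|\,\mathcal H_0]$.

For $z=E+i\eta$ with $0\le\eta\le\eta_0$, and for $0\le j\le m$, define
\[
M_j(z):=A'-z-\sum_{b>j}g_{T_b}(z)P_{y_b}.
\]
Then $\im M_j(z)\le0$. The matrix $M_j(z)$ is invertible even when $\eta=0$. Indeed, it is a Schur complement of $\tilde A-z$, where $\tilde A$ is the adjacency matrix of the graph with the first $j$ pendants deleted, and $E$ is not an eigenvalue of any graph. Let $S^{(j)}(z)$ be the scattering matrix of $M_j(z)$ at $y_0,\dots,y_j$, and put $r_j(z):=S^{(j)}_{00}(z)$. By \eqref{S00},
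\begin{equation}\label{r0}
r_0(z)=\chi(G_{y_0y_0}(z)),
\end{equation}
while in $r_m(z)$ every pendant has been replaced by the potential $-i$.

\begin{proposition}\label{pr:level}
On $\Omega$, for $\ell_0\le\ell\le\ell_n$ and $0\le\eta\le\eta_0$,
\[
\big[F(r_{m_{\ell+1}}(z))-F(r_{m_\ell}(z))\big]\le C\ell^3\big(2^{-\ell/2}+\sqrt\eta\big).
\]
\end{proposition}

\begin{proof}
Fix $j$ with $m_{\ell+1}<j\le m_\ell$, so that pendant $j$ has level $\ell$. The matrix $S=S^{(j)}(z)$ does not involve $T_j$. By \eqref{Phi} and \eqref{uT} we have $r_{j-1}(z)=\Phi(u_{T_j}(z))$.

Choose $u$ uniformly on the circle, and let $e^{2\pi ia/2^\ell}$ be the nearest $2^\ell$-th root of unity. Then $T_{\ell,a}$ has the conditional law of $T_j$, and Lemma \ref{le:trees} gives $|u-u_{T_{\ell,a}}(z)|\le C(2^{-\ell}+\eta)$. We integrate first over $T_j$ alone, using Lemmas \ref{le:indep} and \ref{le:one}, and obtain
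\[
\big[F(r_{j-1}(z))-F(r_j(z))\big]\le C\big(2^{-\ell/2}+\sqrt\eta\big)\,\E[w_0\,|\,\mathcal H_0].
\]
Given $\mathcal H_0$, the vertices $y_0,\dots,y_{j-1}$ are independent and uniform on $V$. They are also independent of $y_j$ and of $M_j(z)$. Permuting them permutes $w_0,\dots,w_{j-1}$. Hence \eqref{sumw} gives
\begin{equation}
\E[w_0\,|\,\mathcal H_0]\le\frac1j .
\end{equation}
It remains to sum $1/j$ over $m_{\ell+1}<j\le m_\ell$. If $\ell<\ell_n$, then on $\Omega$ the sum is at most $\log(n/m_{\ell+1})\le(\ell+1)^2$. If $\ell=\ell_n$, it is at most $1+\log n\le1+(\ell+1)^3$.
\end{proof}

When $\eta>0$, the high levels can be handled by a simple rank bound instead.

\begin{lemma}\label{le:high}
For $\eta>0$ and any $\mathcal H_0$-measurable index $j\le m$, we have
\[
\big[F(r_0(z))-F(r_j(z))\big]\le \frac{Cj}{n\eta}.
\]
\end{lemma}

\begin{proof}
Let $R_j=(M_j(z)-i\sum_{a=1}^jP_{y_a})^{-1}$. This matrix does not involve $y_0$, and $r_j(z)=\chi((R_j)_{y_0y_0})$ by \eqref{S00}. The difference $R_0-R_j$ has rank at most $j$ and norm at most $2/\eta$. Therefore
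\[
\sum_{y\in V}|(R_0-R_j)_{yy}|\le\norm{R_0-R_j}_1\le 2j/\eta .
\]
Now average over $y_0$, and use that $F\circ\chi$ is Lipschitz.
\end{proof}

Next we move the energy in the system in which all pendants have been replaced. We need the following fact, proved in Appendix \ref{app:cluster}.

\begin{lemma}\label{le:cluster}
For every $\epsilon>0$ there is $\rho=\rho(\epsilon,c,E)>0$ such that, for every $n$, a graph with at most $n$ vertices and at most $cn$ edges has at most $\epsilon n$ eigenvalues in $[E-\rho,E+\rho]$.
\end{lemma}

\begin{proposition}\label{pr:move}
Let $\epsilon$ and $\rho$ be as in Lemma \ref{le:cluster}, and assume $\ell_n\geq \ell_0$. On $\Omega$,
\[
\big[F(r_m(E))-F(r_m(E+i\eta))\big]\le C\big(\epsilon e^{\ell_0^2}+\eta\rho^{-2}\big).
\]
\end{proposition}

\begin{proof}
Let $z=E+i\eta$ and $D=S^{(m)}(z)-S^{(m)}(E)$. Since $M_m(z)=A'-z$, formula \eqref{Sdef} gives
\[
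D=2i\,(I-iK(z))^{-1}\,W^T\big((A'-z)^{-1}-(A'-E)^{-1}\big)W\,(I-iK(E))^{-1}.
\]
Split the difference of resolvents according to the spectral decomposition of $A'$. The part from $[E-\rho,E+\rho]$ has rank at most $\epsilon n$, and the remainder has norm at most $\eta\rho^{-2}$. The squared Hilbert--Schmidt norm of $W$ is $m+1$. So $D$ is the sum of a matrix of rank at most $\epsilon n$ and a matrix of trace norm at most $2(m+1)\eta\rho^{-2}$. Also $\norm D\le2$. Weyl's inequality for singular values therefore gives
\[
\norm D_1\le2\epsilon n+2(m+1)\eta\rho^{-2}.
\]
Given $\mathcal H_0$, the vertices $y_0,\dots,y_m$ are exchangeable, and so
\[
\E[\,|D_{00}|\,|\,\mathcal H_0]\le\frac{\E[\norm D_1\,|\,\mathcal H_0]}{m+1}.
\]
The claim follows, because $m\ge ne^{-\ell_0^2}$ on $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}
Let $z=E+i\eta$ and $\Delta_x=F(\chi(G_{xx}(E)))-F(\chi(G_{xx}(z)))$. The subgraph induced on $V$ is $\mathcal H_0$-measurable. By symmetry among the vertices of $V$, Jensen's inequality and \eqref{r0},
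\[
\E|\E_{n_0}\Delta_1|\le\E\big|\E[\Delta_{y_0}\,|\,\mathcal H]\big|=\E\big[F(r_0(E))-F(r_0(z))\big],
\]
where the last bracket is the quantity $[\,\cdot\,]$ defined above.

Put $\ell_1=\lceil\log_2(1/\eta)\rceil$. Take $\eta\le\eta_0$ so small that $\ell_1\ge\ell_0$, and then $n$ so large that $\ell_n>\ell_1$. We work on $\Omega$, whose complement contributes $o(1)$, and pass along the chain
\[
r_0(E)\;\longrightarrow\;r_m(E)\;\longrightarrow\;r_m(z)\;\longrightarrow\;r_{m_{\ell_1+1}}(z)\;\longrightarrow\;r_0(z).
\]
For the first step we use Proposition \ref{pr:level} at the real energy, for all levels. For the second we use Proposition \ref{pr:move}. For the third we use Proposition \ref{pr:level} at $z$, for the levels $\ell_0\le\ell\le\ell_1$. For the fourth we use Lemma \ref{le:high}, together with the bound $\E m_{\ell_1+1}\le n4^{-\ell_1}\le n\eta^2$ from Lemma \ref{le:count}. Altogether,
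\[
\limsup_{n\to\infty}\E|\E_{n_0}\Delta_1|\le C\Big(\sum_{\ell\ge\ell_0}\ell^32^{-\ell/2}+\epsilon e^{\ell_0^2}+\eta\rho^{-2}+\ell_1^4\sqrt\eta+\eta\Big).
\]
The left side does not depend on $\epsilon$ or $\ell_0$. Let $\eta\downarrow0$, then $\epsilon\downarrow0$, and then $\ell_0\to\infty$. \qed

\section{Tightness and linear statistics}\label{se:lin}

We now pass from admissible functions to the discontinuous function $\arg g$, and from there to the linear statistics \eqref{linstat}.

\subsection{Tightness on the Galton--Watson tree}
Let $\mathcal T$ be the Galton--Watson tree with Poisson$(c)$ offspring and root $o$. Its adjacency operator is almost surely essentially self-adjoint \cite{BLS11}. For $z=E+i\eta$ with $\eta>0$, let $g_x$ be the diagonal Green function of $\mathcal T$ at $x$. For neighbours $x\sim y$, let $g_{y\to x}$ be the diagonal Green function at $y$ after removal of the edge $xy$. Schur's formula gives
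\begin{equation}\label{rec}
-\frac1{g_x}=z+\sum_{y\sim x}g_{y\to x},\qquad
-\frac1{g_{x\to y}}=z+\sum_{y'\sim x,\ y'\ne y}g_{y'\to x}.
\end{equation}
Given the degree of $o$, the variables $g_{x\to o}$ are independent copies of $g_o$. For fixed $z$, the entry $G_{11}(z)$ converges in distribution to $g_o$ as $n\to\infty$ \cite{BL10,BLS11}.

We use the following facts about unimodular random networks, that is, random rooted marked graphs obeying the mass transport principle; see \cite{AL07}. The tree $\mathcal T$ is unimodular, and remains so when given marks that are equivariant functions of the tree. Weak limits of unimodular networks are unimodular. A property that holds almost surely at the root holds almost surely at every vertex. Finally, an almost surely infinite unimodular graph has expected root degree at least $2$ \cite[Theorem 6.1]{AL07}.

\begin{proposition}\label{pr:tight}
If $E\notin\Al$, then the variables $g_o$ and $1/g_o$ are tight in $\mathbb C$ as $\eta\downarrow0$.
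\end{proposition}

\begin{proof}
By \eqref{rec}, tightness of $g_o$ implies tightness of $1/g_o$. Suppose that $g_o$ is not tight. For neighbours $x\sim y$ define
\[
p_{xy}:=\frac{\im g_{y\to x}}{\eta+\sum_{y'\sim x}\im g_{y'\to x}}\in(0,1),\qquad\text{so that}\qquad\sum_{y\sim x}p_{xy}\le1 .
\]
Write $a=g_{y\to x}$ and $b=g_{x\to y}$. From \eqref{rec},
\begin{equation}\label{edge}
g_x=\frac b{1-ab},\qquad g_y=\frac a{1-ab},\qquad q_{xy}:=\frac{p_{xy}}{1-p_{xy}}=\frac{|b|^2\im a}{\im b}.
\end{equation}
In particular $q_{xy}q_{yx}=|ab|^2$. We will also use the elementary identity
\begin{equation}\label{odds}
\frac q{1+q}+\frac{q'}{1+q'}=1+\frac{qq'-1}{(1+q)(1+q')},\qquad q,q'>0 .
\end{equation}

Mark the tree with $g_x$ and $g_{y\to x}$, viewed as points of the Riemann sphere. Add the marks $p_{xy}\in[0,1]$ and the indicators of $\re g_{y\to x}\ge0$. All marks lie in compact spaces. We may therefore choose a sequence $\eta\downarrow0$ along which the marked tree converges in law, and for which the limit of $g_o$ equals $\infty$ with positive probability. Label the vertices by words, as usual for Galton--Watson trees. By Skorokhod's theorem we may assume that all offspring numbers and all marks converge almost surely. The limit is unimodular. Let
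\[
U:=\{x:g_x\to\infty\},\qquad \bar p_{xy}:=\lim p_{xy},
\]
so that $\Prob(o\in U)>0$. We reach a contradiction in three steps.

\emph{Step 1: every component of $U$ is infinite.} Let $x\in U$ and let $y\notin U$ be a neighbour. By \eqref{edge} we have $a/b=g_y/g_x\to0$ and $a=1/b-1/g_x$. Hence $a^2=a/b-a/g_x$, which forces $a=g_{y\to x}\to0$.

Suppose that $Q$ is a finite component of $U$. The restriction of the Green function to $Q$ is the inverse of
\[
A_Q-z-\sum_{x\in Q}\ \sum_{y\sim x,\ y\notin Q}g_{y\to x}P_x .
\]
This matrix converges to $A_Q-E$, which is invertible since $E\notin\Al$. So $g_x$ stays bounded for $x\in Q$, a contradiction.

Conditionally on $o\in U$, the component of $o$ in $U$ is unimodular, and we have shown that it is infinite. Consequently
\begin{equation}\label{deg}
\E\big[\mathbf 1_{o\in U}\deg_U(o)\big]\ge2\,\Prob(o\in U).
\end{equation}

\emph{Step 2: $\bar p_{xy}=0$ whenever $x\in U$ and $y\notin U$.} If $x\sim y$ both lie in $U$, then $g_xg_y=ab/(1-ab)^2\to\infty$, and so $ab\to1$. Thus $q_{xy}q_{yx}\to1$, and \eqref{odds} gives $\bar p_{xy}+\bar p_{yx}=1$. By the mass transport principle and \eqref{deg},
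\[
\E\Big[\mathbf 1_{o\in U}\sum_{y\sim o,\ y\in U}\bar p_{oy}\Big]=\frac12\E\big[\mathbf 1_{o\in U}\deg_U(o)\big]\ge\Prob(o\in U).
\]
But $\sum_{y\sim o}\bar p_{oy}\le1$. The claim follows for $x=o$, and hence for all $x$.

\emph{Step 3: Step 2 fails with positive probability.} The subtrees attached to the root are independent copies of $\mathcal T$. So with positive probability the root has exactly two neighbours $x,x'$, the values $\beta=g_{x\to o}$ and $\beta'=g_{x'\to o}$ both tend to $\infty$, and they eventually lie in the same closed quadrant. On this event $|\beta+\beta'|\ge|\beta|$, so $g_o\to0$ and $o\notin U$. On the other hand,
\[
\frac1{g_x}=\frac1\beta+\frac1{z+\beta'}\longrightarrow0,
\]
so $x\in U$, and likewise $x'\in U$. Since $\im g_{o\to x}\ge\im\beta'/|z+\beta'|^2$, and symmetrically for $x'$, formula \eqref{edge} gives
\[
q_{xo}\,q_{x'o}\ge\frac{|\beta|^2|\beta'|^2}{|z+\beta|^2|z+\beta'|^2}\longrightarrow1 .
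\]
By \eqref{odds}, $\bar p_{xo}+\bar p_{x'o}\ge1$. This contradicts Step 2.
\end{proof}

For $g\ne0$ in the closed upper half-plane, set $\Theta(g):=\pi^{-1}\arg g\in[0,1]$. The entries $G_{kk}(E)$ are real and non-zero when $E\notin\Al$, so we may define
\[
\xi_k:=\Theta(G_{kk}(E))-\Theta(G_{kk}(E+i\eta))\in[-1,1].
\]

\begin{proposition}\label{pr:arg}
With $E$, $\delta$ and $n_0$ as in Theorem \ref{th:stab},
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\E|\E_{n_0}\xi_1|=0 .
\]
\end{proposition}

\begin{proof}
The function $\Theta\circ\chi^{-1}$ is the Poisson integral of the indicator of the lower half of the unit circle. Fix a small $\epsilon>0$. Choose two smooth functions on the circle with values in $[0,1]$. The first agrees with this indicator outside the $\epsilon$-neighbourhood of $\{-1,1\}$. The second equals $1$ on that neighbourhood and vanishes outside the $2\epsilon$-neighbourhood. Their harmonic extensions $F$ and $F_\epsilon$ are admissible, and $|\Theta-F\circ\chi|\le F_\epsilon\circ\chi$. With $z=E+i\eta$ we get
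\[
\E|\E_{n_0}\xi_1|\le\E\Big|\E_{n_0}\big[F(\chi(G_{11}(E)))-F(\chi(G_{11}(z)))\big]\Big|+\E F_\epsilon(\chi(G_{11}(E)))+\E F_\epsilon(\chi(G_{11}(z))).
\]
Apply Theorem \ref{th:stab} to both $F$ and $F_\epsilon$, and use the convergence of $G_{11}(z)$ to $g_o$. This yields
\[
\limsup_{\eta\downarrow0}\limsup_{n\to\infty}\E|\E_{n_0}\xi_1|\le2\limsup_{\eta\downarrow0}\E F_\epsilon(\chi(g_o)).
\]
As $\epsilon\downarrow0$, the functions $F_\epsilon\circ\chi$ tend to zero uniformly on each set $\{R^{-1}\le|g|\le R,\ \im g\ge0\}$. By Proposition \ref{pr:tight}, the right side tends to zero.
\end{proof}

\subsection{The martingale decomposition}

\begin{proof}[Proof of Theorem \ref{th:var}]
Let $A^{(k)}$ be the matrix $A$ with row and column $k$ removed. Let $N^{(k)}(E)$ and $N^{(k),\eta}(E)$ be its counting function and regularized counting function. Schur's formula gives $\det(A-z)=\det(A^{(k)}-z)/G_{kk}(z)$. Taking arguments, we find
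\begin{equation}\label{schur}
N_n^\eta(E)=N^{(k),\eta}(E)+\Theta(G_{kk}(E+i\eta)),\qquad N_n(E)=N^{(k)}(E)+\Theta(G_{kk}(E)).
\end{equation}
In the first identity the branch is fixed by continuity and by the limit $\eta\to\infty$. The second follows from it on letting $\eta\downarrow0$.

The operator $\E_k-\E_{k-1}$ annihilates every function of $A^{(k)}$. By orthogonality of martingale differences,
\begin{equation}\label{mart}
\Var\big(N_n(E)-N_n^\eta(E)\big)=\sum_{k=1}^n\E\big|(\E_k-\E_{k-1})\xi_k\big|^2\le\sum_{k=1}^n\E|\E_k\xi_k|^2 .
\end{equation}
Each term is at most $1$. For $k\le n_0$, Jensen's inequality and symmetry give
\[
\E|\E_k\xi_k|^2\le\E|\E_k\xi_k|\le\E|\E_{n_0}\xi_k|=\E|\E_{n_0}\xi_1| .
\]
The right side of \eqref{mart} is therefore at most $n\,\E|\E_{n_0}\xi_1|+\delta n+1$. Apply Proposition \ref{pr:arg}, and then let $\delta\downarrow0$.
\end{proof}

\subsection{Test functions of bounded variation}

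\begin{proof}[Proof of Theorem \ref{th:main}]
The class $\mathcal B$ is a vector space. By polarization and the Cram\'er--Wold device, it suffices to treat a single $f\in\mathcal B$. There are a constant $f_\infty$ and a finite signed measure $\tau$ such that $f(\lambda)=f_\infty+\tau([\lambda,\infty))$ at every continuity point of $f$. This includes every eigenvalue of $A$. Moreover $|\tau|(\Al)=0$, because $\Al$ is countable and contains no atom of $\tau$. Define
\[
f^\eta(\lambda):=f_\infty+\int\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda}\eta\Big)\,\tau(dE).
\]
Then
\[
\tr f(A)-\tr f^\eta(A)=\int\big(N_n(E)-N_n^\eta(E)\big)\,\tau(dE),
\]
and Minkowski's inequality gives
\[
\norm{X_n(f)-X_n(f^\eta)}_{L^2}\le\int\Big(\frac1n\Var\big(N_n(E)-N_n^\eta(E)\big)\Big)^{1/2}\,|\tau|(dE).
\]
By \eqref{mart} the integrand is at most $1$ for $E\notin\Al$. Theorem \ref{th:var} and the reverse Fatou lemma show that
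\begin{equation}\label{approx}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\norm{X_n(f)-X_n(f^\eta)}_{L^2}=0 .
\end{equation}

For fixed $\eta$ the function $f^\eta$ is smooth with bounded derivatives. By Theorem \ref{th:ST}, $X_n(f^\eta)$ converges in distribution to $\mathcal N(0,\sigma_\eta^2)$ for some $\sigma_\eta\ge0$. By the first identity in \eqref{schur}, the martingale differences of $\tr f^\eta(A)$ are bounded by $|\tau|(\R)$. Azuma's inequality then shows that the variables $X_n(f^\eta)^2$ are uniformly integrable, and so $\norm{X_n(f^\eta)}_{L^2}\to\sigma_\eta$. It follows from \eqref{approx} that $\sigma_\eta$ has a limit $\sigma$ as $\eta\downarrow0$, that $\norm{X_n(f)}_{L^2}\to\sigma$, and that $X_n(f)$ converges in distribution to $\mathcal N(0,\sigma^2)$.

It remains to prove that $\sigma^2(c,E)>0$. We claim that for large $s$ the star and the path on $s$ vertices have different numbers of eigenvalues below $E$. Trees have symmetric spectra, so we may assume that $E>0$. If $s>E^2+1$, the star has exactly one eigenvalue above $E$. The path has none if $E>2$, and has at least two if $E<2$ and $s$ is large. Since $2\in\Al$, this proves the claim.

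Fix such an $s$. Condition on the vertex sets of those components of the random graph which are trees with $s$ vertices, and on the rest of the graph. The shapes of these components are then independent uniform labelled trees. Each contributes the same positive amount to the conditional variance of $N_n(E)$. Their expected number is asymptotic to $ns^{s-2}c^{s-1}e^{-cs}/s!$, and therefore $\liminf n^{-1}\Var N_n(E)>0$.
\end{proof}

\appendix

\section{Trees with a prescribed Green function}\label{app:trees}

\begin{proof}[Proof of Lemma \ref{le:trees}]
For a finite forest $\mathcal F$ of rooted trees, put $h_{\mathcal F}=\sum_{T\in\mathcal F}g_T$. Let $\langle\mathcal F\rangle$ be the tree obtained by joining all the roots to a new root. Then
\[
g_{\langle\mathcal F\rangle}(z)=-\frac1{z+h_{\mathcal F}(z)},\qquad u_{\langle\mathcal F\rangle}(z)=\chi\big(z+h_{\mathcal F}(z)\big).
\]
Since $E\notin\Al$, none of these rational functions has a pole at $E$. Also $E\ne0$.

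A single vertex has $g(z)=-1/z$. A star with $k$ leaves, rooted at its centre, has $g(z)=z/(k-z^2)$. The additive semigroup of the values $h_{\mathcal F}(E)$ thus contains $-1/E$ together with arbitrarily small numbers of the opposite sign. It is therefore dense in $\R$.

Let $R=|E|+1$ and $J=[-R,R]$. Choose a forest $\mathcal F_0$ such that $\alpha(z):=z+h_{\mathcal F_0}(z)$ satisfies $\alpha(E)\ge3R+3$. The map $x\mapsto-1/(\alpha(E)+x)$ sends $J$ onto an interval of positive length. By density there are finitely many forests $\mathcal F_1,\dots,\mathcal F_q$ such that the maps
\[
\phi_b(z,x):=h_{\mathcal F_b}(z)-\frac1{\alpha(z)+x},\qquad 1\le b\le q,
\]
satisfy $J\subset\bigcup_b\phi_b(E,J)$. The operation $\mathcal F\mapsto\mathcal F_b\cup\{\langle\mathcal F_0\cup\mathcal F\rangle\}$ adds a bounded number of vertices, and it transforms $h_{\mathcal F}(z)$ into $\phi_b(z,h_{\mathcal F}(z))$.

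Given $y\in J$ and $t\ge1$, work backwards from $\omega_t=y$ to find $\omega_{t-1},\dots,\omega_0\in J$ and indices $b_j$ with $\omega_j=\phi_{b_j}(E,\omega_{j-1})$. Fix $k_0$ so that $|z/(k-z^2)|\le1$ for all $k\ge k_0$ and $|z-E|\le1$. Start from a single star with any number $k\ge k_0$ of leaves, and apply the operations $b_1,\dots,b_t$ in turn. Let $x_j$ be the value of $h$ at $z=E+i\eta$ after $j$ operations, and let $d_j=|x_j-\omega_j|$.

We have $d_0\le2R$. If $d_{j-1}\le2R$ and $\eta$ is small, then both $|\alpha(z)+x_{j-1}|$ and $|\alpha(E)+\omega_{j-1}|$ are at least $2$. Hence $d_j\le d_{j-1}/4+C\eta\le2R$. By induction, the final forest $\mathcal F$ satisfies
\begin{equation}\label{ifs}
|h_{\mathcal F}(E+i\eta)-y|\le2R\,4^{-t}+C\eta,\qquad 0\le\eta\le\eta_0,
\end{equation}
with $C$ and $\eta_0$ independent of $y$, $t$ and $k$.

The trees $\langle\mathcal F\rangle$ and $\langle\{\langle\mathcal F\rangle\}\rangle$ have $u=\Psi_1(z,h_{\mathcal F}(z))$ and $u=\Psi_2(z,h_{\mathcal F}(z))$ respectively, where
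\[
\Psi_1(z,h)=\chi(z+h),\qquad
\Psi_2(z,h)=\frac{(z+h)+i(z(z+h)-1)}{(z+h)-i(z(z+h)-1)} .
\]
Neither denominator vanishes at real arguments, so both functions are Lipschitz on a complex neighbourhood of $\{E\}\times J$. The set $\Psi_1(E,J)$ contains $\chi(E+[-1,1])$. The set $\Psi_2(E,J)$ contains $\chi(E-1/\zeta)$ for all $\zeta\in[-1,1]$, where $\chi(\infty)=-1$. So these two sets cover the unit circle.

Take $t=\ell+t_0$ in \eqref{ifs}, with $t_0$ a large constant, and decrease $\eta_0$ if necessary. We obtain trees satisfying the inequality in the lemma. Apart from the $k$ leaves of the initial star, each has at most $C\ell$ vertices. Since $k\ge k_0$ is arbitrary, we can choose it so that the total is exactly $C_1\ell$, for a suitable integer $C_1$. Finally, distinct $2^\ell$-th roots of unity are at distance at least $4\cdot2^{-\ell}$. Trees with different $a$ therefore have different values $u_T(E)$, and are not isomorphic.
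\end{proof}

\section{Eigenvalues near a non-atomic energy}\label{app:cluster}

The argument below is a standard one in the theory of L\"uck approximation; see \cite{Luc94,Tho08}. We include it because we need uniformity over graphs of unbounded degree.

\begin{proof}[Proof of Lemma \ref{le:cluster}]
Let $\tilde A$ be the adjacency matrix of the graph, with eigenvalues $\nu_i$. Then $\sum_i\nu_i^2\le2cn$. The non-zero eigenvalues of the integer matrix $\tilde A\otimes I-I\otimes\tilde A$ have a non-zero integer as their product. Also
\[
\sum_{i,j}\log^+|\nu_i-\nu_j|\le\frac12\sum_{i,j}(\nu_i-\nu_j)^2\le2cn^2 .
\]
So for $\rho<1/2$, the number of pairs $(i,j)$ with $0<|\nu_i-\nu_j|\le2\rho$ is at most $2cn^2/\log(1/(2\rho))$. This is at most $\epsilon^2n^2/2$ when $\rho$ is small.

Suppose that an eigenvalue has multiplicity at least $\epsilon n/2$. Its Galois conjugates are eigenvalues of the same multiplicity. Hence its degree is at most $2/\epsilon$, and all its conjugates have square at most $4c/\epsilon$. Only finitely many elements of $\Al$ have these properties. Since $E\notin\Al$, we may decrease $\rho$ so that $[E-\rho,E+\rho]$ contains none of them. The number $r$ of eigenvalues in this interval then satisfies $r^2\le r\epsilon n/2+\epsilon^2n^2/2$, which implies $r\le\epsilon n$.
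\end{proof}

\end{document}
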